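\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\F{\mathcal{F}}
\def\B{\mathcal{B}}

\title{Inducing Nakada's $\alpha$-continued fractions, without contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dajani, Kraaikamp and Sanderson proved that, for every $0<\alpha\le 1$, inducing Ito's natural extension of the Farey tent map on an explicit region yields the natural extension of Nakada's $\alpha$-continued fraction map. We give a short, self-contained proof of their theorem, for the same region and for all $\alpha$ at once. The return time to the region is $\lfloor 1/|X|\rfloor$, where $X\in[\alpha-1,\alpha)$ is the first coordinate reduced modulo one. The theorem follows from this formula, the symmetry of the tent map and the fact that Ito's map shrinks vertical segments.
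\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In 1981, Nakada (\cite{N1981}) introduced the \emph{$\alpha$-continued fraction} ($\alpha$-{\sc cf}) maps $G_\alpha$ and found planar natural extensions for them when $1/2\le\alpha\le1$. Ten years later, Kraaikamp (\cite{K1991}) recovered these by inducing the natural extension of the Gauss map. The whole range $0<\alpha\le1$ was reached in 2012 by Kraaikamp, Schmidt and Steiner (\cite{KSS2012}), through a study of the orbits of $\alpha$ and $\alpha-1$. In 2025, Dajani, Kraaikamp and Sanderson showed that all of these systems sit inside a single one: for each $0<\alpha\le1$, Ito's natural extension $\F$ of the Farey tent map $F$ (\cite{I1989}), induced on an explicit region $R$, is the natural extension of $G_\alpha$ (Theorem 7.11 of \cite{DKS2025}). Their result has since been applied to Ostrowski expansions in \cite{S2026}. In this article we give a simpler proof of it.

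The proof in \cite{DKS2025} is arithmetic. It applies Seidel's contraction to Farey expansions, computes the resulting digits and conjugates the induced map to a two-sided shift on them. It then shows by estimates on convergents that cylinders generate the Borel $\sigma$-algebra, and matches the digits with those of $G_\alpha$ case by case (\S6 and Lemma 7.10 there). We need none of these steps. For $z=(x,y)\in R$, let $X\in[\alpha-1,\alpha)$ be congruent to $x$ modulo one. The return time of $z$ to $R$ turns out to be
\[N_R(z)=\lfloor 1/|X|\rfloor,\]
and we use this twice. First, it is the number of steps in which $F$ performs the Gauss map on $|X|$. As $F$ does not distinguish $x$ from $1-x$, the induced map sends $X$ to $1/|X|$ modulo one, which is $G_\alpha(X)$. Second, it depends on $X$ alone. The past values of $X$ therefore determine the past of $z$ under $\F$ in the first coordinate, and this determines $y$ because $\F$ shrinks vertical segments.

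The region $R$ and the parity argument for its return times are due to \cite{DKS2025}, where the times appear as a list of cases (Corollary 7.9 there). Our contribution is the direct passage from the return times to the theorem, and the ideas behind it have precedents. Jump transformations are represented as first return maps of extensions in \cite{B1995,Z2005}. Shrinking fibres are a standard way of recognising a natural extension (see \cite{AS2019}), and their presence for $\F$ is noted for another purpose in Remark 6.10 of \cite{DKS2025}. The reflection $x\mapsto1-x$ underlies the flipped expansions of \cite{DHKM2012}; see also \cite{LR2023}. A different link between $G_\alpha$ and Ito's map, through auxiliary $\alpha$-Farey maps, is found in \cite{DKNN2024}. None of these results is used below. Our only input on $\alpha$-{\sc cf}s is the uniqueness of the invariant measure named in the theorem, and Remark \ref{unique} proves this too.

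We fix notation for the interval maps in \S\ref{maps} and for Ito's map in \S\ref{ito}. The theorem is proved in \S\ref{main}. In \S\ref{digits}, on which the proof does not depend, we recover the contracted Farey expansions and the planar coordinates that \cite{DKS2025} attaches to $R$.

\section{Three continued fraction maps}\label{maps}

Fix $\alpha\in(0,1]$. Let $I$ and $I_\alpha$ be the sets of irrationals in $(0,1)$ and $[\alpha-1,\alpha)$, respectively. We write $\B$ for the Borel $\sigma$-algebra of whichever space is at hand.

\subsection{The Gauss map and the Farey tent map}

For $x\in I$, put $a(x):=\lfloor1/x\rfloor$. The \emph{Gauss map} is $G(x):=1/x-a(x)$, and the \emph{Farey tent map} is
\[F(x):=\begin{cases}x/(1-x), & x\le 1/2,\\ (1-x)/x, & x>1/2.\end{cases}\]
It has the symmetry
\begin{equation}\label{sym}
F(1-x)=F(x).
\end{equation}
If $x<1/2$, then $1/F(x)=1/x-1$, while if $x>1/2$, then $F(x)=1/x-1$. Hence for $x\in I$ and $a=a(x)$,
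\begin{equation}\label{jump}
x<F(x)<\dots<F^{a-1}(x),\quad\text{only the last of these exceeds $1/2$, and}\quad F^a(x)=G(x).
\end{equation}

\subsection{Nakada's $\alpha$-continued fractions}

Let $\langle t\rangle:=t-\lfloor t+1-\alpha\rfloor$ be the representative of $t$ modulo one in $[\alpha-1,\alpha)$. Nakada's map $G_\alpha:I_\alpha\to I_\alpha$ is
\begin{equation}\label{Galpha}
G_\alpha(X):=\big\langle1/|X|\big\rangle=\big\langle G(|X|)\big\rangle.
\end{equation}
It has exactly one absolutely continuous invariant probability measure, denoted $\rho_\alpha$ (\cite{LM2008}; see also Remark \ref{unique}).

\begin{defn}\label{ne}
Let $(R,\B,\nu,T)$ be a probability-preserving system which is invertible off a null set. It is the \emph{natural extension} of $([\alpha-1,\alpha),\B,\rho_\alpha,G_\alpha)$, with \emph{factor map} $\pi$, if $\pi:R\to I_\alpha$ is a measurable surjection and
\begin{enumerate}
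\item[(i)] $\pi\circ T=G_\alpha\circ\pi$,
\item[(ii)] $\nu\circ\pi^{-1}=\rho_\alpha$, and
\item[(iii)] the functions $\pi\circ T^{-n}$, $n\ge0$, generate $\B$; that is, $\bigvee_{n\ge0}T^n\pi^{-1}(\B)=\B$ up to null sets.
\end{enumerate}
\end{defn}

\section{Ito's natural extension and its induced transformations}\label{ito}

\subsection{Ito's map}

On $\Omega:=[0,1]^2$, Ito (\cite{I1989}) considers the map and measure
\[\F(x,y):=\begin{cases}\left(F(x),\frac{y}{1+y}\right), & x\le1/2,\\[2pt] \left(F(x),\frac{1}{1+y}\right), & x>1/2,\end{cases}
\qquad\quad d\bar\mu:=\frac{dx\,dy}{(x+y-xy)^2}.\]

\begin{lem}\label{shrink}
For all $x,y,y'\in[0,1]$ and $m\ge1$, we have $|\F^m(x,y)-\F^m(x,y')|\le1/m$.
\end{lem}
\begin{proof}
Suppose $\delta:=|y-y'|>0$. One of $y,y'$ is at least $\delta$, so under either branch of $\F$ the two images lie on a common vertical line at distance
\[\frac{\delta}{(1+y)(1+y')}\le\frac{\delta}{1+\delta}.\]
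Thus each step increases the reciprocal of the distance by at least $1$.
\end{proof}

From now on, subsets of $\Omega$ are taken inside the set $I^2$, which has full measure. The map $\F$ sends the left half of $I^2$ bijectively onto the lower half, and the right half bijectively onto the upper half
\[H:=\{(x,y)\in I^2\ |\ y>1/2\}.\]
So $\F$ is a bijection of $I^2$, and its inverse acts on the second coordinate as $F$. It preserves $\bar\mu$: with $c=(1+y)\max\{x,1-x\}$, it divides $x+y-xy$ by $c$ and has Jacobian $\pm c^{-2}$.

\subsection{Inducing Ito's map}\label{inducing}

For a Borel set $R\subset I^2$ all of whose points return to $R$, put
\[N_R(z):=\min\{n\ge1\ |\ \F^n(z)\in R\}\qquad\text{and}\qquad\F_R(z):=\F^{N_R(z)}(z),\qquad z\in R.\]
The induced map $\F_R$ is injective, being a first return map of a bijection. It equals $\F^n$ on $\{N_R=n\}$, so $\bar\mu(\F_R(E))=\bar\mu(E)$ for all Borel $E\subset R$. If $0<\bar\mu(R)<\infty$, it follows that $R_\infty:=\bigcap_{n\ge0}\F_R^n(R)$ has full measure in $R$, and that $\F_R$ is a bijection of $R_\infty$ preserving the probability measure $\bar\mu_R:=\bar\mu|_R/\bar\mu(R)$. This is Kakutani's construction (\cite{K1943}).

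Consider first the set $H$. By \eqref{jump}, applied to $x$ in forward time and to $y$ in backward time, every $\F$-orbit visits $H$ infinitely often in both directions. Moreover, $\F_H$ is a bijection of $H$ which acts on the first coordinate as $G$, and the return time of $w=(s,t)\in H$ is $a(s)$. We call
\[w,\ \F(w),\ \dots,\ \F^{a(s)-1}(w)\]
the \emph{column} with \emph{base} $w$. The visits to $H$ cut each orbit into columns. So every point lies in exactly one column, and the column of $w$ is followed by that of $\F_H(w)$. Again by \eqref{jump}, \emph{the first coordinate increases along a column and exceeds $1/2$ only at its last point.}

\section{The natural extension of Nakada's $\alpha$-continued fractions, revisited}\label{main}

We recall the region of \S7.3 of \cite{DKS2025}. For $w\in H$, let $k(w)\in\mathbb{N}\cup\{\infty\}$ be the least $j\ge1$ for which $\F_H^{-j}(w)$ has first coordinate less than $\alpha$. Directly from this definition, for $w=(s,t)\in H$,
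\begin{equation}\label{k}
k(\F_H(w))=\begin{cases}1, & s<\alpha,\\ k(w)+1, & s\ge\alpha.\end{cases}
\end{equation}
Let $A:=\{w\in H\ |\ k(w)\text{ is finite and odd}\}$ and $A_a:=\{(s,t)\in A\ |\ s\ge\alpha,\ a(s)=a\}$, and set
\[R:=A\cup\bigcup_{a>1}\bigcup_{\lambda=1}^{a-1}\F^\lambda(A_a).\]
In other words, of the column with base $w=(s,t)$, the region $R$ contains
\begin{itemize}
\item no point, if $w\notin A$;
\item only the base, if $w\in A$ and $s<\alpha$;
\item every point, if $w\in A$ and $s\ge\alpha$.
\end{itemize}
Define $\pi:R\to I_\alpha$ by $\pi(x,y):=\langle x\rangle$. Thus $|\pi(x,y)|$ equals $x$ if $x<\alpha$, and $1-x$ if $x\ge\alpha$.

\begin{lem}\label{return}
Every $z\in R$ returns to $R$, and $N_R(z)=a(|\pi(z)|)$.
\end{lem}
\begin{proof}
Let $z=(x,y)$ lie in the column with base $w=(s,t)\in A$, and let $w':=\F_H(w)$ and $w'':=\F_H(w')$ be the next two bases.

Suppose $s<\alpha$. Then $z=w$ is the only point of its column in $R$, and $w'\in A$ by \eqref{k}. Hence $N_R(z)=a(x)$, as required.

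Suppose $s\ge\alpha$, so that $x\ge s\ge\alpha$. By \eqref{k}, $k(w')=k(w)+1$ is even and $k(w'')\in\{1,k(w)+2\}$ is odd. So $R$ contains the whole column of $w$, misses the column of $w'$ and contains $w''$. If $x<1/2$, then $z$ is not last in its column, and $N_R(z)=1=a(1-x)$. If $x>1/2$, then $\F(z)=w'$, and
\[N_R(z)=1+a(F(x))=1+\left\lfloor\frac{x}{1-x}\right\rfloor=a(1-x).\qedhere\]
\end{proof}

\begin{thm}[Dajani--Kraaikamp--Sanderson, 2025 \cite{DKS2025}]\label{thm}
Let $0<\alpha\le1$. Then $0<\bar\mu(R)<\infty$, and $(R,\B,\bar\mu_R,\F_R)$ is the natural extension of $([\alpha-1,\alpha),\B,\rho_\alpha,G_\alpha)$, with factor map $\pi$.
\end{thm}
\begin{proof}
Each $(x,y)\in R$ has $y>1/2$ or $x\ge\alpha$. Since $x+y-xy\ge\max\{x,y\}$, the density of $\bar\mu$ is bounded on $R$, and $\bar\mu(R)<\infty$. By \eqref{k}, $A$ contains $\F_H(s,t)$ whenever $(s,t)\in H$ and $s<\alpha$, so $\bar\mu(R)>0$. Taking $s=1/(b+x)$ with an integer $b>1/\alpha$ shows that every $x\in I$ is the first coordinate of a point of $A$. Hence the Borel map $\pi$ is surjective.\footnote{It remains so on $R_\infty$. As in \cite{DKS2025}, take $t$ with regular continued fraction $[0;1,b,b,\dots]$. Then $\F_H(1/(b+x),t)=(x,t)$ for all $x\in I$, so $(x,t)$ has an entire backward $\F_R$-orbit in $A$.} By Lemma \ref{return} and \S\ref{inducing}, $\F_R$ preserves $\bar\mu_R$ and is invertible on $R_\infty$. We check the three conditions of Definition \ref{ne}.

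\begin{enumerate}
\item[(i)] Let $z=(x,y)\in R$ and $X=\pi(z)$. As $|X|$ is $x$ or $1-x$, \eqref{sym} gives $F(x)=F(|X|)$. By Lemma \ref{return} and \eqref{jump}, the first coordinate of $\F_R(z)$ is therefore
\[F^{a(|X|)}(x)=F^{a(|X|)}(|X|)=G(|X|).\]
By \eqref{Galpha}, $\pi(\F_R(z))=G_\alpha(X)$.

\item[(ii)] The probability measure $\bar\mu_R\circ\pi^{-1}$ is absolutely continuous, and it is $G_\alpha$-invariant by (i). So it is $\rho_\alpha$.

\item[(iii)] For $z\in R_\infty$, write $(x_{-n},y_{-n}):=\F_R^{-n}(z)$ and $X_{-n}:=\pi(\F_R^{-n}(z))$. Then $x_{-n}$ is the fractional part of $X_{-n}$, and Lemma \ref{return} gives
\[z=\F^{m_n}(x_{-n},y_{-n}),\qquad\text{where}\quad m_n:=a(|X_{-1}|)+\dots+a(|X_{-n}|)\ge n.\]
By Lemma \ref{shrink}, replacing $y_{-n}$ by $1$ moves this point by at most $1/n$. Hence
\[z=\lim_{n\to\infty}\F^{m_n}(x_{-n},1).\]
The $n^{\text{th}}$ term is a Borel function of $X_{-1},\dots,X_{-n}$. So both coordinates of $z$ are measurable with respect to the $\sigma$-algebra generated by the Borel functions $X_{-n}$, and this $\sigma$-algebra is all of $\B$ on $R_\infty$.\qedhere
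\end{enumerate}
\end{proof}

\begin{remark}\label{unique}
Part (ii) uses that $G_\alpha$ has at most one absolutely continuous invariant probability measure. This follows from (i) and the classical fact that $G$ preserves an ergodic probability measure equivalent to Lebesgue measure (\cite{IK2002}); the comparison of orbits is in the spirit of \cite{NN2014}.

Let $E\subset I_\alpha$ be Borel with $G_\alpha^{-1}(E)=E$, and put $f(x):=\mathbf{1}_E(\langle x\rangle)$ for $x\in I$. Choose $w\in A$ with first coordinate $x$. If $G^n(x)<\alpha$, then $\F_H^{n+1}(w)\in A$ by \eqref{k}. This point is thus on the $\F_R$-orbit of $w$, and (i) gives $f(G^{n+1}(x))=f(x)$. If $n\ge1$, the same argument applied to $G(x)$ gives $f(G^{n+1}(x))=f(G(x))$. Almost every $x$ admits such an $n\ge1$, so $f\circ G=f$ a.e., and $f$ is a.e.\ constant. Hence every absolutely continuous $G_\alpha$-invariant probability measure is ergodic. There is at most one, since the average of two distinct invariant probability measures is never ergodic.
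\end{remark}

\section{Contracted Farey expansions and planar coordinates}\label{digits}

The arithmetic which precedes the theorem in \cite{DKS2025} can, for this region $R$, be read off from it afterwards. Let matrices act as M\"obius transformations, and set
\[M_0:=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad M_1:=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad U:=\begin{pmatrix}1&1\\0&1\end{pmatrix}.\]
For $x\in I$, let $M(x,m):=M_{\varepsilon_1}\cdots M_{\varepsilon_m}$, where $\varepsilon_j=0$ if $F^{j-1}(x)<1/2$ and $\varepsilon_j=1$ otherwise. Then $F^m(x)=M(x,m)^{-1}\cdot x$. The quotients of the left-hand columns of the matrices $M(x,m)$, $m\ge0$, are the \emph{Farey convergents} of $x$. For $z=(x,y)\in R$ and $X=\pi(z)$, put
\[u(z):=x-X\in\{0,1\},\qquad e(X):=\operatorname{sgn}X,\qquad d(X):=\lfloor1/|X|+1-\alpha\rfloor.\]

\begin{lem}\label{matrix}
With $u=u(z)$, $u'=u(\F_R(z))$, $e=e(X)$ and $d=d(X)$,
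\[M(x,N_R(z))\,U^{u'}=U^{u}\begin{pmatrix}0&e\\1&d\end{pmatrix}.\]
\end{lem}
\begin{proof}
Let $N:=N_R(z)=a(|X|)$. By \eqref{jump}, $M(|X|,N)=M_0^{N-1}M_1=\left(\begin{smallmatrix}0&1\\1&N\end{smallmatrix}\right)$. If $X<0$, then by \eqref{sym}, passing from $|X|$ to $x=1-|X|$ only exchanges $M_0$ and $M_1$ in the first factor. This exchange is left multiplication by $\left(\begin{smallmatrix}-1&1\\0&1\end{smallmatrix}\right)$. So for either sign of $X$, we have $M(x,N)=U^u\left(\begin{smallmatrix}0&e\\1&N\end{smallmatrix}\right)$. Finally, $1/|X|=N+G(|X|)=N+u'+G_\alpha(X)$ by (i), so $d=N+u'$.
\end{proof}

The \emph{$\alpha$-{\sc cf} expansion} of $x$ has integer part $u(z)$, partial numerators $e_j:=e(G_\alpha^{j-1}(X))$ and partial denominators $d_j:=d(G_\alpha^{j-1}(X))$. Its convergents $P_n/Q_n$ are given by
\begin{equation}\label{convs}
\begin{pmatrix}P_{n-1}&P_n\\Q_{n-1}&Q_n\end{pmatrix}=U^{u(z)}\begin{pmatrix}0&e_1\\1&d_1\end{pmatrix}\cdots\begin{pmatrix}0&e_n\\1&d_n\end{pmatrix},\qquad n\ge0.
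\end{equation}
The first part below says that this expansion arises by contracting the Farey expansion along the visits to $R$. The second gives the usual planar form of the natural extension.

\begin{cor}
\leavevmode
\begin{enumerate}
\item[(a)] Let $0=N_0<N_1<\cdots$ be the times at which the $\F$-orbit of $z=(x,y)\in R$ lies in $R$. Then the left-hand column of $M(x,N_n)$ is $(P_{n-1},Q_{n-1})^T$ for every $n\ge0$.
\item[(b)] Put $Y:=(1-y)/y$ if $x<\alpha$, and $Y:=1-y$ if $x\ge\alpha$. In the coordinates $(X,Y)$ on $R$, the measure $\bar\mu_R$ has density $1/(\bar\mu(R)(1+XY)^2)$, and $\F_R$ becomes
\[(X,Y)\mapsto\left(G_\alpha(X),\ \frac1{d(X)+e(X)Y}\right).\]
\end{enumerate}
\end{cor}
\begin{proof}
Applying Lemma \ref{matrix} $n$ times shows that \eqref{convs} equals $M(x,N_n)$ multiplied on the right by a power of $U$. That factor does not change the left-hand column, which proves (a).

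For (b), let $v:=y/(y-1)$. In the coordinates $(x,v)$, the map $\F$ applies $M_{\varepsilon_1}^{-1}$ to both entries, and $\bar\mu$ has density $(x-v)^{-2}$. By Lemma \ref{matrix}, $\F_R$ therefore acts on both $X=x-u(z)$ and $V:=v-u(z)$ by $t\mapsto e(X)/t-d(X)$. The density is now $(X-V)^{-2}$, and substituting $Y=-1/V$ gives both claims.
\end{proof}

\end{document}
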